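\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand\E{\mathrm{E}}
\newcommand\pr{\mathrm{P}}
\newcommand\Q{\mathrm{Q}}
\newcommand\Var{\mathrm{Var}}
\newcommand\Po{\mathrm{Po}}
\newcommand\dist{\mathrm{dist}}
\newcommand\eul{\mathrm{e}}
\newcommand\one{\mathbf{1}}
\newcommand\cA{\mathcal{A}}
\newcommand\cB{\mathcal{B}}
\newcommand\cC{\mathcal{C}}
\newcommand\cE{\mathcal{E}}
\newcommand\cH{\mathcal{H}}
\newcommand\cP{\mathcal{P}}
\newcommand\rc{r_{cond}}
\newcommand\whp{w.h.p.}

\begin{document}

\title{A short proof of the condensation transition\\ in random hypergraph 2-coloring}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Shortly before a random $k$-uniform hypergraph ceases to be $2$-colorable, its number of $2$-colorings falls exponentially below the expected number. Coja-Oghlan and Zdeborov\'a established this \emph{condensation transition} for large $k$. We give a short proof that uses only textbook inequalities. One union bound replaces the structural analysis of clusters, one second moment calculation serves both sides of the transition, and a variance estimate replaces the sharp threshold theorem. The proof also shows that the transition lies below the density $2^{k-1}\ln2-\ln2$ by an amount of order $k^22^{-k}$, so that one of the original statements needs an error term of this size.
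\end{abstract}

\section{Introduction and results}

The expected number of solutions of a random constraint satisfaction problem is usually easy to compute. In symmetric problems it predicts the actual number well over a wide range of densities. According to statistical mechanics, this range ends at a \emph{condensation transition}, strictly before the solutions disappear~\cite{DRZ,KMRSZ}. The first proof of such a transition is due to Coja-Oghlan and Zdeborov\'a~\cite{COZ} and concerns random hypergraph $2$-coloring. The purpose of this paper is to give a simpler, self-contained proof.

Let $H_k(n,m)$ be a uniformly random $k$-uniform hypergraph on $V=\{1,\ldots,n\}$ with $m=\lceil rn\rceil$ edges, where the \emph{density} $r>0$ is fixed. A map $\sigma:V\to\{\pm1\}$ is a \emph{$2$-coloring} if every edge receives both colors. Let $Z$ be the number of $2$-colorings of $H_k(n,m)$. We write `\whp' for `with probability tending to one as $n\to\infty$'.

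\smallskip\noindent{\bf\em The first moment and the free vertices.}
With $p=2^{1-k}$ we have
\begin{equation}\label{eqfirst}
\ln\E[Z]=n\phi(r)+O(1),\qquad\text{where }\phi(r)=\ln2+r\ln(1-p).
\end{equation}
A vertex \emph{supports} an edge if it is the only vertex of its color in that edge, and it is \emph{free} if it supports no edge. Suppose that $r$ is close to $2^{k-1}\ln2$, and condition on a given balanced map being a $2$-coloring. Then about $2^{-k}n$ vertices are free, and their colors can be flipped almost independently. One therefore expects the first moment to become misleading once $\phi(r)$ drops to about $2^{-k}\ln2$. This happens near
\[
\rc=2^{k-1}\ln2-\ln2 .
\]

\smallskip\noindent{\bf\em Below the transition.}
Almost up to this density, the first moment is accurate.

\begin{theorem}\label{Tbelow}
There are constants $k_0,C$ such that for all $k\geq k_0$ and $r<\rc-Ck^22^{-k}$, \whp
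\[
\ln Z=\ln\E[Z]+O(n^{2/3}).
\]
In particular, $\ln Z\sim\ln\E[Z]$ \whp
\end{theorem}

\noindent{\bf\em Beyond the transition.}
At slightly larger densities $2$-colorings still exist, but there are far fewer than expected.

\begin{theorem}\label{Tbeyond}
There is a constant $k_0$ such that for every $k\geq k_0$ the following hold with some $\zeta_k>0$.
\begin{enumerate}
\item If $r<\rc+k^{-12}$, then $H_k(n,m)$ is $2$-colorable \whp
\item If $r>\rc-k^22^{-k}/100$, then $Z<\exp(-\zeta_kn)\,\E[Z]$ \whp
\end{enumerate}
\end{theorem}

Theorem~\ref{Tbeyond} contains the condensation theorem \cite[Theorem~1.3]{COZ}. In the notation used there, one may take $\varepsilon_k=\delta_k=k^{-12}/2$. It also contains the first assertion of \cite[Theorem~1.1]{COZ}, namely $2$-colorability for all $r<\rc$.

The second assertion of \cite[Theorem~1.1]{COZ} is that $\ln Z\sim\ln\E[Z]$ \whp\ for all $r<\rc$, with no error term. \emph{In this literal form it is false}, by part~2 of Theorem~\ref{Tbeyond}. Theorem~\ref{Tbelow} is the corrected statement, and it is best possible up to the value of $C$. The discrepancy comes from \cite[Section~5.1]{COZ}. If $u$ is free and the only edge supported by $v$ contains $u$, then the pair $u,v$ is counted there as having two colorings. It has three, since one can flip neither vertex, $u$ alone, or both.

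\smallskip\noindent{\bf Discussion.}
We keep the guiding idea of~\cite{COZ}, which is to compare $\E[Z]$ with the size of the cluster around a planted $2$-coloring. Three changes make the proof short.

First, we bound the cluster by its expected size \emph{given the set of free vertices} (Lemma~\ref{Lclosed}). We never determine which vertices are frozen. This removes the whitening process, the branching process, the core and the attachment process of~\cite{COZ}.

Second, to cross the transition we penalize free vertices directly, but only within a small fixed set. The penalty factorizes over disjoint sets of edges, so one second moment calculation covers both theorems. It gains $2^{-k}/\mathrm{poly}(k)$ in entropy per vertex, whereas prescribing the total number of supported edges, as in~\cite{COZ}, gains only $\mathrm{poly}(k)\,4^{-k}$. For this reason we do not need matching second order estimates of the cluster size.

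Third, the second moment calculation shows that two random $2$-colorings are nearly orthogonal. Hence one more edge is very unlikely to destroy most of them, and the Poincar\'e inequality turns constant probability into high probability. This replaces both Friedgut's theorem~\cite{Friedgut} and the concentration result for $\ln Z$ that \cite{COZ} takes from~\cite{ACO}.

We do not compute $k_0$, and we do not revisit the two corollaries of~\cite{COZ} on the geometry of the solution space.

\section{Related work}

Achlioptas and Moore~\cite{AM} applied the second moment method to hypergraph $2$-coloring, and Lemma~\ref{LGamma} below is a Poisson version of their calculation. Discarding colorings with large clusters, and passing the transition by favoring colorings with small clusters, are ideas of~\cite{COZ}. So is the use of the planted model to bound $Z$ from above, which builds on~\cite{ACO}. Union bounds over sets of vertices that can only be flipped together are standard in work on frozen variables, e.g.~\cite{ACO,COZ}.

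The approach of~\cite{COZ} has been extended to graph coloring~\cite{BCHRV}, to positive temperature~\cite{BCR} and to hypergraph coloring with many colors~\cite{ACG}. Coja-Oghlan, Kapetanopoulos and M\"uller~\cite{CKM} characterize the exact condensation threshold of a large class of problems by a variational formula. That formula does not by itself show that solutions exist beyond the threshold. He, Li and Yang~\cite{HLY} have recently located the transition in random $k$-SAT for large $k$. They too use overlap bounds to control the effect of one more constraint.

For random $k$-NAESAT, the signed variant of our problem, Coja-Oghlan and Panagiotou~\cite{COP} showed that the satisfiability threshold is $2^{k-1}\ln2-\frac{\ln2}2-\frac14+o_k(1)$. This is much further into the condensed phase than Theorem~\ref{Tbeyond} reaches. The idea of controlling cluster sizes through the number of free variables comes from their work. Choosing weights so that orthogonal assignments are uncorrelated goes back to Achlioptas and Peres~\cite{AP}.

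Carenini~\cite{Car} proved a polynomial bound on the scaling window of random $k$-SAT. Efron--Stein bounds for the time at which the last solution disappears were given by OpenAI~\cite{OAI} for $k$-SAT and by Zakharov~\cite{Zak} for hypergraph $2$-coloring, where they yield the existence of a limiting threshold. Our variance bound concerns the number of solutions instead, and it applies only where the second moment is under control. Combining a second moment bound with concentration is an idea of Frieze~\cite{Frieze}. Truncating a log-partition function, and bounding its increments through overlaps, are familiar from Talagrand's work~\cite{Tal}. None of the results mentioned in this section is used in the proofs.

\section{Preliminaries}

Throughout, $k\geq k_0$ and $n$ is large in terms of $k$. The symbols $O,\Omega,\Theta,o$ refer to $n\to\infty$ and may hide a dependence on $k$ and $r$. The symbols $O_k,o_k$ refer to $k\to\infty$, and the constants in $O_k$ are absolute. Put $\lambda=krp/(1-p)$ and $q=\exp(-\lambda)$. Uniformly for $r=\rc+\xi$ with $|\xi|\leq1$,
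\begin{equation}\label{eqexpand}
\phi(r)=2^{-k}(\ln2-2\xi)+O_k(4^{-k}),\qquad
\lambda=k\ln2+O_k(k2^{-k}),\qquad q=2^{-k}+O_k(k4^{-k}).
\end{equation}
To verify~\eqref{eqfirst}, note that every $\sigma$ makes at least a $p-O(1/n)$ fraction of all $k$-sets monochromatic, and that this fraction is $p+O(1/n)$ for the $\Omega(2^n)$ maps with $|\sum_v\sigma(v)|\leq\sqrt n$.

From now on an \emph{edge} is an ordered tuple in $V^k$, possibly with repeated entries. A vertex $v$ supports an edge if one entry is $v$ and the other $k-1$ entries have the opposite color. Let $e_1,e_2,\ldots$ be independent uniformly random edges, let $H_t$ consist of the first $t$ of them, and let $Z_t$ be the number of $2$-colorings of $H_t$. With probability $\Omega(1)$ the edges of $H_m$ form $m$ distinct sets of size $k$, and given this event $H_m$ is distributed as $H_k(n,m)$. So whatever holds \whp\ for $H_m$ holds \whp\ for $H_k(n,m)$.

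Under any $\sigma$, a random edge is monochromatic with probability at least $p$. Therefore
\[
M_t=2^{-n}(1-p)^{-t}Z_t
\]
is a supermartingale with $M_0=1$, and Markov's inequality gives
\begin{equation}\label{eqsuper}
\pr[M_t>nM_s]\leq1/n\qquad(s\leq t).
\end{equation}
In view of~\eqref{eqfirst}, our task is to estimate $M_m$.

We also use the hypergraph $\cH=H_N$, where $N\sim\Po(rn)$ is independent of the edges. In $\cH$ the multiplicities of the $n^k$ possible edges are independent Poisson variables with mean $rn^{1-k}$. To \emph{reweight} a law by a function $X\geq0$ means to pass to the law with density $X/\E[X]$.

\begin{lemma}\label{LPoisson}
Let $e$ be a uniformly random edge, independent of $\cH$.
\begin{enumerate}
\item For $\psi:V^k\to[0,\infty)$ we have $\E\prod_{i\leq N}\psi(e_i)=\exp(rn(\E[\psi(e)]-1))$. After reweighting by this product, the multiplicities are still independent Poisson variables, with their means multiplied by $\psi$.
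\item Every bounded function $f$ of the multiplicities satisfies
$\Var f(\cH)\leq rn\,\E[(f(\cH+e)-f(\cH))^2]$.
\end{enumerate}
\end{lemma}

Part~1 follows by applying the identity $t^j\,\pr[\Po(\mu)=j]=\eul^{\mu(t-1)}\pr[\Po(\mu t)=j]$ to each edge. Part~2 is the Poincar\'e inequality for Poisson variables \cite[Theorem~18.7]{LP}.

Besides Chernoff bounds, we need two more standard inequalities. The Paley--Zygmund inequality states that $\pr[X\geq\E[X]/2]\geq\E[X]^2/(4\E[X^2])$ for $X\geq0$. The bounded differences inequality~\cite{McD} states that $\pr[X\leq\E[X]-t]\leq\exp(-2t^2/(mc^2))$ for $t>0$, if $X$ is a function of $m$ independent variables and altering one of them changes $X$ by at most $c$.

Finally, let $h(x)=-x\ln x-(1-x)\ln(1-x)$ and $I(x)=\ln2-h((1-x)/2)$. On $[-1,1]$ the function $I$ is even and convex, and $x^2/2\leq I(x)\leq\ln2$.

\begin{lemma}\label{Loverlap}
Let $\ell$ be even, let $\sigma,\tau\in\{\pm1\}^\ell$ be independent uniformly random vectors with sum zero, and let $\rho=\ell^{-1}\sum_i\sigma_i\tau_i$. For fixed $\delta>0$ we have $\E\exp((1-\delta)\ell I(\rho))=O(1)$ as $\ell\to\infty$.
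\end{lemma}
\begin{proof}
The possible values $x$ of $\rho$ are $4/\ell$ apart, and $\pr[\rho=x]=\binom{\ell/2}{(1-x)\ell/4}^2/\binom{\ell}{\ell/2}$. By Stirling's formula this is $O(\ell^{-1/2})\exp(-\ell I(x))$ if $|x|\leq1/2$, and $O(\ell^{1/2})\exp(-\ell I(x))$ in any case. So the expectation is at most
$O(\ell^{-1/2})\sum_x\exp(-\delta\ell x^2/2)+O(\ell^{3/2})\exp(-\delta\ell/8)=O(1)$.
\end{proof}

\section{The weighted second moment argument}

\subsection{The weights and the local cluster}\label{Sweights}

Assume for now that $n$ is even. Fix a partition $V=A\cup B$ into sets of even size, with $|A|=an$ and $a=k^{-11}+O(1/n)$. Let $\cE$ be the set of all $\sigma:V\to\{\pm1\}$ that sum to zero on $A$ and on $B$. Then $|\cE|=\Theta(2^n/n)$.

The \emph{star} of $v\in A$ consists of the edges of $\cH$ in which one entry is $v$ and the other entries $u_1,\ldots,u_{k-1}$, listed in order, lie in $B$. Different stars have no edge in common. The \emph{pattern} of such an edge under $\sigma$ is the vector $(\sigma(v)\sigma(u_i))_{i<k}$. We single out the patterns
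\[
x_*=(-1,\ldots,-1)\qquad\text{and}\qquad x_\circ=(-1,-1,1,\ldots,1).
\]
An edge with pattern $x_*$ is supported by $v$, while an edge with pattern $x_\circ$ is supported by no vertex. Let $S_v$ be the indicator that the star of $v$ has \emph{no} edge with pattern $x_*$, and let $D_v$ be the indicator that it has no edge with pattern $x_\circ$. For $\beta\in\{0,1/4\}$ and $\sigma\in\cE$ define
\begin{gather*}
w_v(\sigma)=1+\beta(D_v-S_v),\qquad
\psi_\sigma(e)=\frac{\one\{e\text{ is bichromatic under }\sigma\}}{1-p},\\
W(\sigma)=\prod_{i\leq N}\psi_\sigma(e_i)\prod_{v\in A}w_v(\sigma),\qquad
L=\frac1{|\cE|}\sum_{\sigma\in\cE}W(\sigma).
\end{gather*}
Thus $3/4\leq w_v\leq5/4$, and $W(\sigma)>0$ exactly if $\sigma$ is a $2$-coloring of $\cH$. For $\beta=0$, the variable $L$ is just a normalized count of the $2$-colorings in $\cE$. For $\beta=1/4$, the term $S_v$ penalizes free vertices. On its own it would favor large stars under all colorings at once and so spoil the second moment. The term $D_v$ cancels this effect.

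Let $\pr_\sigma$ be the \emph{planted law}, that is, the law of $\cH$ reweighted by $\prod_i\psi_\sigma(e_i)$. By Lemma~\ref{LPoisson} this product has mean one, and under $\pr_\sigma$ each vertex supports $\Po(\lambda)$ edges. Moreover, under $\pr_\sigma$ the $2|A|$ indicators $S_v,D_v$ are independent with the common mean
\[
q'=\exp(-\lambda(1-a)^{k-1}).
\]
Hence $\E[W(\sigma)]=1$. Let $\Q_\sigma$ be the law of $\cH$ reweighted by $W(\sigma)$.

The \emph{local cluster} $\cC(\sigma)$ is the set of all $2$-colorings of $\cH$ within Hamming distance $n/k^2$ of $\sigma$. Call $\sigma\in\cE$ \emph{good} if
\[
W(\sigma)\,|\cC(\sigma)|\leq2^n\exp(-4^{-k}n),
\]
and put $W_g(\sigma)=W(\sigma)\one\{\sigma\text{ is good}\}$. In Section~\ref{Supper} we prove the following.

\begin{proposition}\label{Pgood}
There is an absolute constant $C>0$ such that for each of the two choices
\begin{equation}\label{eqchoices}
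(r,\beta)=(\rc-Ck^22^{-k},\,0),\qquad(r,\beta)=(\rc+k^{-12},\,1/4)
\end{equation}
we have $\Q_\sigma[\sigma\text{ is not good}]\leq\exp(-\Omega(n))$, uniformly in $\sigma\in\cE$.
\end{proposition}

Let $\rho=\rho(\sigma,\tau)=n^{-1}\sum_v\sigma(v)\tau(v)$ denote the \emph{overlap}. The next statement, proved in Section~\ref{Ssecond}, bounds the second moment and also shows that it is dominated by small overlaps.

\begin{proposition}\label{Psecond}
For both choices in~\eqref{eqchoices},
\[
\frac1{|\cE|^2}\sum_{\sigma,\tau\in\cE}\E[W_g(\sigma)W_g(\tau)]\exp(8^{-k}n\rho^2)=O(1).
\]
\end{proposition}

From these two propositions we derive the following in Section~\ref{Swhp}.

\begin{proposition}\label{Pwhp}
For both choices in~\eqref{eqchoices} we have $L>\exp(-n^{2/3})$ \whp
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{Tbelow} and of part 1 of Theorem~\ref{Tbeyond}]
Let $n$ be even, and allow any $m=rn+o(n)$. If $r<\rc+k^{-12}$, form $\cH=H_N$ with the second choice in~\eqref{eqchoices}. Then \whp\ $N\geq m$ and $L>0$, so $H_m$ is $2$-colorable.

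If $r<\rc-Ck^22^{-k}$, use the first choice. Again $N\geq m$ \whp, and since $\beta=0$ we have $L\leq2^nM_N/|\cE|=O(n)M_N$. By~\eqref{eqsuper} and Proposition~\ref{Pwhp}, \whp
\[
n\geq M_m\geq M_N/n\geq\Omega(n^{-2})\exp(-n^{2/3}).
\]
Together with~\eqref{eqfirst} and $\phi(r)>0$, this gives Theorem~\ref{Tbelow}.

If $n$ is odd, the upper bound $M_m\leq n$ is unaffected. For the lower bounds, run the process on $n+1$ vertices and discard all edges that contain the last vertex. What remains is the process on $V$, and \whp\ its first $m$ edges are among the first $m+\lceil\ln n\rceil$ original edges. Restricting $2$-colorings to $V$ reduces their number by a factor of at most two, so both lower bounds carry over.
\end{proof}

\subsection{The exponential deficit: proof of part 2 of Theorem~\ref{Tbeyond}}

Here $n$ may have either parity. In Section~\ref{Slower} we show that, slightly below $\rc$, a planted $2$-coloring already comes with more $2$-colorings than the first moment allows.

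\begin{proposition}\label{Plarge}
Let $r_1=\rc-k^22^{-k}/100$ and $m_1=\lceil r_1n\rceil$. Uniformly for all $\sigma$ with $|\sum_v\sigma(v)|\leq8^{-k}n$,
\[
\pr[M_{m_1}\leq n\mid\sigma\text{ is a $2$-coloring of }H_{m_1}]\leq\exp(-\Omega(n)).
\]
\end{proposition}

Let $\cB$ be the event $M_{m_1}\leq n$, which occurs \whp\ by~\eqref{eqsuper}. Every $\sigma$ is a $2$-coloring of $H_{m_1}$ with probability at most $(1-p)^{m_1}$. By the Chernoff bound, Proposition~\ref{Plarge} covers all but $2^n\exp(-\Omega(n))$ maps $\sigma$. Summing over $\sigma$, we obtain
\[
\E[M_{m_1}\one_\cB]=2^{-n}(1-p)^{-m_1}\sum_\sigma\pr[\cB,\ \sigma\text{ is a $2$-coloring of }H_{m_1}]\leq\exp(-3\zeta_kn)
\]
for some $\zeta_k>0$. Since $M_t$ is a supermartingale, $\E[M_m\one_\cB]\leq\exp(-3\zeta_kn)$ for every $m\geq m_1$. By Markov's inequality $M_m\leq\exp(-2\zeta_kn)$ \whp, and the assertion follows from~\eqref{eqfirst}.\qed

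\subsection{Proof of Proposition~\ref{Psecond}}\label{Ssecond}

Let $\sigma,\tau\in\cE$. A random edge $e$ is monochromatic under both with probability $2(\frac{1+\rho}4)^k+2(\frac{1-\rho}4)^k$. By inclusion--exclusion, $r(\E[\psi_\sigma(e)\psi_\tau(e)]-1)$ equals
\[
\Gamma(\rho)=\gamma\left[\Big(\frac{1+\rho}2\Big)^k+\Big(\frac{1-\rho}2\Big)^k-p\right],
\qquad\text{where }\gamma=\frac{rp}{(1-p)^2}=\ln2+O_k(2^{-k}).
\]

\begin{lemma}\label{LGamma}
If $|\rho|\leq1-2k^{-2}$, then $\Gamma(\rho)\leq(1-\frac1{4k})I(\rho)$.
\end{lemma}
\begin{proof}
We may assume $\rho\geq0$. The function $\Gamma$ is a polynomial in $\rho^2$ with non-negative coefficients and no constant term. So for $\rho\leq1-2/k$,
\[
\Gamma(\rho)\leq\rho^2\,\frac{\Gamma(1-2/k)}{(1-2/k)^2}=\Big(\frac{\ln2}{\eul}+o_k(1)\Big)\rho^2\leq\frac23I(\rho).
\]
Otherwise $t=(1-\rho)/2$ lies in $[k^{-2},k^{-1}]$. Then $t^k\leq p$, $(1-t)^k\leq1-kt/2$ and $h(t)\leq t(1+2\ln k)$. Hence
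\[
I(\rho)-\Gamma(\rho)\geq t\Big(\frac{k\ln2}2-1-2\ln k\Big)-O_k(2^{-k})\geq\frac1{4k}\geq\frac{I(\rho)}{4k}.\qedhere
\]
\end{proof}

Let $\rho_A$ and $\rho_B$ be the averages of $\sigma(v)\tau(v)$ over $A$ and over $B$, so that $\rho=a\rho_A+(1-a)\rho_B$.

\begin{lemma}\label{Lstars}
We have $\E[W(\sigma)W(\tau)]\leq\exp\big(n\Gamma(\rho)+O_k(k^4)\,an(|\rho_A\rho_B|+\rho_B^2)\big)$.
\end{lemma}
\begin{proof}
Reweight by $\prod_i\psi_\sigma(e_i)\psi_\tau(e_i)$. By Lemma~\ref{LPoisson} this accounts for the factor $\exp(n\Gamma(\rho))$ and leaves the stars independent. Fix $v\in A$ and put $z=\sigma(v)\tau(v)\rho_B$. Form the array whose entry $(x,y)$ counts the edges in the star of $v$ with pattern $x$ under $\sigma$ and pattern $y$ under $\tau$. Here $x,y$ range over the patterns other than $(1,\ldots,1)$, which no longer occurs. As $\sigma$ and $\tau$ sum to zero on $B$, the entries are independent Poisson variables with means
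\[
\nu_{xy}(z)=\gamma k(1-a)^{k-1}\prod_{i<k}\frac{1+zx_iy_i}2 .
\]
So the mean of $w_v(\sigma)w_v(\tau)$ is $G(z)$, for a function $G$ on $[-1,1]$ that does not depend on $v,\sigma,\tau$.

At $z=0$ all entries have the same mean. Exchanging the rows $x_*$ and $x_\circ$ then preserves the law of the array, fixes $w_v(\tau)$ and changes the sign of $w_v(\sigma)-1$. Thus $G(0)$ is the mean of $w_v(\tau)$. Exchanging the corresponding columns shows that this mean is one, so $G(0)=1$.

Next, multiply out $w_v(\sigma)w_v(\tau)$. This writes $G$ as a linear combination of nine terms $\exp(-\Lambda(z))$ with coefficients in $[-1,1]$, where $\Lambda\geq0$ is the sum of the $\nu_{xy}$ over the union of at most one row and at most one column. Differentiating a factor $(1+zx_iy_i)/2$ turns it into $\pm1/2$, and in either form its absolute values for $y_i=\pm1$ add up to one. As $\gamma<1$, it follows that $\sum_y|\nu^{(j)}_{xy}(z)|\leq k^{j+1}$ for $j=1,2$, and likewise for columns. Hence $|\Lambda'|\leq2k^2$ and $|\Lambda''|\leq2k^3$, so $G'$ and $G''$ are $O_k(k^4)$. By Taylor's formula,
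\[
G(z)\leq\exp\big(G'(0)z+O_k(k^4)z^2\big).
\]
Multiply over $v\in A$ and use $\sum_{v\in A}\sigma(v)\tau(v)=an\rho_A$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Psecond}]
Consider first the pairs with $|\rho|\leq1-2k^{-2}$. Put $J=aI(\rho_A)+(1-a)I(\rho_B)$. By convexity, $J\geq I(\rho)\geq\rho^2/2$. Also $J\geq(a\rho_A^2+\rho_B^2)/4$, whence
\[
a(|\rho_A\rho_B|+\rho_B^2)\leq2\sqrt a\,(a\rho_A^2+\rho_B^2)\leq8\sqrt a\,J.
\]
Since $k^4\sqrt a=O_k(k^{-3/2})$, Lemmas~\ref{LGamma} and~\ref{Lstars} give
\[
\E[W(\sigma)W(\tau)]\exp(8^{-k}n\rho^2)\leq\exp\Big(\Big(1-\frac1{5k}\Big)nJ\Big).
\]
For uniformly random $\sigma,\tau\in\cE$ the overlaps $\rho_A,\rho_B$ are independent. So the right hand side has average $O(1)$, by Lemma~\ref{Loverlap} applied to $A$ and to $B$.

In each remaining pair, $\tau$ or $-\tau$ is within distance $n/k^2$ of $\sigma$. We have $W_g(-\tau)=W_g(\tau)$, and only pairs of $2$-colorings contribute. Using $2W_g(\sigma)W_g(\tau)\leq W_g(\sigma)^2+W_g(\tau)^2$ and the definition of `good', we find
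\[
\sum_{\sigma,\tau:\,|\rho|>1-2k^{-2}}W_g(\sigma)W_g(\tau)\leq2\sum_{\sigma\in\cE}W_g(\sigma)^2|\cC(\sigma)|\leq2^{n+1}\exp(-4^{-k}n)\,|\cE|\,L.
\]
As $\E[L]=1$, these pairs contribute $O(n)\exp((8^{-k}-4^{-k})n)=o(1)$.
\end{proof}

\subsection{Proof of Proposition~\ref{Pwhp}}\label{Swhp}

Let $L_g=|\cE|^{-1}\sum_{\sigma\in\cE}W_g(\sigma)$. Proposition~\ref{Pgood} says that $\E[L-L_g]\leq\exp(-\Omega(n))$, and Proposition~\ref{Psecond} gives $\E[L_g^2]=O(1)$. By the Paley--Zygmund inequality,
\begin{equation}\label{eqPZ}
\pr[L\geq1/3]=\Omega(1).
\end{equation}
Put $T=n^{2/3}$ and $f=\max\{-T,\min\{0,\ln L\}\}$, with $\ln0=-\infty$. It suffices to prove that
\begin{equation}\label{eqvar}
\Var f=O(n).
\end{equation}
Indeed, \eqref{eqPZ}, \eqref{eqvar} and Chebyshev's inequality force $\E[f]\geq-O(\sqrt n)$. A second application of Chebyshev's inequality then gives $\pr[f=-T]=O(n/T^2)=o(1)$.

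Let $\cA$ be the event $L>\eul^{-T}$. On $\cA$, write $\langle\cdot\rangle$ for the average over independent $\sigma,\tau\in\cE$, each drawn with probability proportional to $W$. Distinguishing whether or not both are good, we obtain from Proposition~\ref{Psecond} that
\[
\E\big[\one_\cA\langle\one\{|\rho|>n^{-1/8}\}\rangle\big]
\leq2\eul^T\E[L-L_g]+O(1)\exp(2T-8^{-k}n^{3/4})=o(n^{-2}).
\]
Consequently, $\E[\one_\cA\langle\rho^{12}\rangle]=O(n^{-3/2})$.

Now let $e=(v_1,\ldots,v_k)$ be a new random edge. Call it \emph{harmful} if $\cA$ occurs and
\[
\langle\one\{e\text{ is monochromatic under }\sigma\}\rangle>3/4.
\]
In this case $\langle\sigma(v_1)\cdots\sigma(v_{12})\rangle>1/2$. On the other hand, the average of
$\langle\sigma(v_1)\cdots\sigma(v_{12})\rangle^2=\langle\prod_{i\leq12}\sigma(v_i)\tau(v_i)\rangle$
over $e$ equals $\langle\rho^{12}\rangle$. By Markov's inequality,
\[
\pr[e\text{ is harmful}]\leq4\E[\one_\cA\langle\rho^{12}\rangle]=O(n^{-3/2}).
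\]

The edge $e$ joins at most one star. So adding it multiplies $W(\sigma)$ by zero if $e$ is monochromatic under $\sigma$, and by a factor in $[1/2,2]$ otherwise. In particular, $f$ never increases by more than $\ln2$. If $\cA$ fails, then $f$ cannot decrease. If $\cA$ occurs and $e$ is not harmful, then $L$ shrinks by a factor of at most $8$. In all cases $f$ changes by at most $T$. Hence part~2 of Lemma~\ref{LPoisson} gives
\[
\Var f\leq rn\big((\ln8)^2+T^2\cdot O(n^{-3/2})\big)=O(n),
\]
which is~\eqref{eqvar}.\qed

\section{The local cluster: proof of Propositions~\ref{Pgood} and~\ref{Plarge}}

\subsection{The upper bound: proof of Proposition~\ref{Pgood}}\label{Supper}

Fix $\sigma\in\cE$, $\beta\in\{0,1/4\}$ and $r=\rc+\xi$ with $|\xi|\leq1$. Unless stated otherwise, probabilities and expectations in this subsection refer to $\Q_\sigma$. Let $E_v$ be the family of edges supported by $v$, and let $F=\{v:E_v=\emptyset\}$ be the set of free vertices.

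The density of $\Q_\sigma$ with respect to $\pr_\sigma$ is $\prod_{v\in A}w_v$. The factor $w_v$ depends only on $E_v$ and on the edges with pattern $x_\circ$ in the star of $v$, and the latter belong to no $E_u$. Thus the families $E_v$ remain independent under $\Q_\sigma$, and the law of each has density between $3/4$ and $5/4$ with respect to its law under $\pr_\sigma$.

\begin{lemma}\label{Lclosed}
On the event $|F|\leq2^{1-k}n$ we have $\E\big[|\cC(\sigma)|\,\big|\,F\big]\leq2^{|F|}\exp(O_k(k^24^{-k})n)$.
\end{lemma}
\begin{proof}
Call $R\subset V\setminus F$ \emph{closed} if every edge supported by a vertex of $R$ has another entry in $F\cup R$. If $\tau$ is a $2$-coloring, then $\{v\notin F:\tau(v)\neq\sigma(v)\}$ is closed, because flipping only the supporting vertex makes an edge monochromatic. So $|\cC(\sigma)|$ is at most $2^{|F|}$ times the number of closed sets of size at most $n/k^2$.

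Condition on $F$, which keeps the $E_v$ independent, and fix $R\subset V\setminus F$ of size $j\leq n/k^2$. Among the possible edges supported by $v\in R$, the fraction $y$ that have another entry in $F\cup R$ satisfies $y\leq2k(|F|+j)/n$. In particular $\lambda y=O_k(1)$. Given that $E_v\neq\emptyset$, the probability that all edges of $E_v$ are of this kind is at most
\[
\frac53\cdot\frac{\eul^{-\lambda(1-y)}-\eul^{-\lambda}}{1-\eul^{-\lambda}}\leq2q(\eul^{\lambda y}-1)\leq\theta_j,
\qquad\text{where }\theta_j=ck^22^{-k}(2^{-k}+j/n)
\]
and $c$ is an absolute constant. Hence the expected number of closed sets of size $j$ is at most $\binom nj\theta_j^j$. By the binomial theorem, the terms with $j\leq2^{-k}n$ sum to at most $(1+2ck^24^{-k})^n$. Every other term is at most $(\eul n\theta_j/j)^j\leq(2\eul ck^22^{-k})^j\leq2^{-j}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Pgood}]
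Under $\Q_\sigma$ the map $\sigma$ is a $2$-coloring, so
\[
\ln\big(W(\sigma)2^{|F|}\big)=-N\ln(1-p)+\sum_{v\in A}\ln w_v+|F|\ln2 .
\]
We examine the three terms.
\begin{itemize}
\item Under $\pr_\sigma$, given $N$ and the sizes of all stars, the $w_v$ are independent. They have mean one, because the patterns $x_*$ and $x_\circ$ are equally likely. Thus $N$ has the same law $\Po(rn)$ under $\Q_\sigma$ as under $\pr_\sigma$.
\item The $w_v$ are independent under $\Q_\sigma$, and $\E[\ln w_v]\leq\E[w_v]-1=\E_{\pr_\sigma}[w_v^2]-1\leq2\beta^2q'$.
\item The events $v\in F$ are independent. Their probability is $q$ for $v\in B$. For $v\in A$ it is $q(1-\beta+\beta q')$, because a free vertex has $S_v=1$.
\end{itemize}
By Chernoff bounds, with probability $1-\exp(-\Omega(n))$ each of the three terms is within $4^{-k}n$ of its mean, and then $|F|\leq2^{1-k}n$. Apply Lemma~\ref{Lclosed} and Markov's inequality, giving away a further factor $\exp(4^{-k}n)$. With probability $1-\exp(-\Omega(n))$ we obtain
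\begin{align*}
\frac1n\ln\big(W(\sigma)|\cC(\sigma)|\big)
&\leq\ln2-\phi(r)+q\ln2+a\beta\big(2\beta q'-q(1-q')\ln2\big)+O_k(k^24^{-k})\\
&=\ln2+2^{-k}\Big[2\xi+a\beta\big(2\beta-\ln2+o_k(1)\big)+O_k(k^22^{-k})\Big].
\end{align*}
The second line uses~\eqref{eqexpand} and $q'=(1+o_k(1))2^{-k}$, and all error terms are uniform in $\xi$.

It remains to check that the square bracket is at most $-2^{-k}$. For $\beta=0$ and $\xi=-Ck^22^{-k}$ this holds once $C$ is a large enough constant. For $\beta=1/4$ and $\xi=k^{-12}$ the middle term is below $-k^{-11}/25$, while the other two are $o_k(k^{-11})$.
\end{proof}

\subsection{The lower bound: proof of Proposition~\ref{Plarge}}\label{Slower}

Let $r=r_1$, and fix $\sigma$ with $|\sum_v\sigma(v)|\leq8^{-k}n$. Given that $\sigma$ is a $2$-coloring, $H_{m_1}$ consists of $m_1$ independent uniformly random bichromatic edges. We construct many further $2$-colorings by local changes.

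A \emph{switch} is either a single vertex $u$, with the two states $\emptyset,\{u\}$, or an ordered pair $(u,v)$ of distinct vertices, with the three states $\emptyset,\{u\},\{u,v\}$. A family of disjoint switches is \emph{safe} if, for every choice of states, flipping $\sigma$ on their union gives a $2$-coloring. The \emph{value} of a family of $i$ single vertices and $j$ pairs is $i\ln2+j\ln3$. Let $Y$ be the largest value of a safe family, so that $Z_{m_1}\geq\exp(Y)$. Adding a bichromatic edge cannot increase $Y$. It decreases $Y$ by at most $k\ln3$, since we may drop the switches that meet the new edge.

\begin{lemma}\label{LY}
We have $\E[Y]\geq(2^{-k}\ln2+0.04\,k^24^{-k})n$.
\end{lemma}
\begin{proof}
Replacing $m_1$ by a $\Po(rn)$ variable changes $\E[Y]$ by $O(\sqrt n)$, so we work with a Poisson number of edges. The entries of an edge split into two \emph{sides} according to their color. For $1\leq j<k$, the expected number of sides with $j$ entries is
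\begin{equation}\label{eqsides}
(1+o_k(1))\binom kj\frac{rpn}{1-p}=(1+o_k(1))\binom kjn\ln2 .
\end{equation}

The numbers $s(v)$ of edges supported by the vertices $v$ are independent Poisson variables with means $\lambda(1+O_k(k8^{-k}))$. Let $F_i=\{v:s(v)=i\}$. By~\eqref{eqexpand} and the law of large numbers, \whp\ the sets $F_0$ and $F_1$ occupy the fractions
\[
2^{-k}+O_k(k4^{-k})\qquad\text{and}\qquad(1+o_k(1))k2^{-k}\ln2
\]
of each color class, and $\sum_vs(v)=(1+o_k(1))kn\ln2$. Since $Y\geq0$, we may condition on values $s(v)$ with these properties. Then~\eqref{eqsides} remains valid, and the entries of the sides with $j\geq2$ are still independent and uniform in their color classes. Put $\kappa=k^24^{-k}\ln2$.

Call $(u,v)\in F_0\times F_1$ a \emph{link} if $u$ occurs in the edge supported by $v$. A given pair of opposite colors is a link with probability $(2+o_k(1))k/n$, so the expected number of links is $(1+o_k(1))\kappa n$. The expected number of pairs of links that share a vertex is at most
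\[
|F_0||F_1|(|F_0|+|F_1|)\cdot O_k(k^2)n^{-2}=O_k(k^48^{-k})n.
\]
Thus the set $\cP$ of links that meet no other link satisfies $\E|\cP|=(1+o_k(1))\kappa n$. Take the pairs in $\cP$ and the remaining vertices of $F_0$ as switches. This family has value $|F_0|\ln2+|\cP|\ln(3/2)$.

Call a side \emph{exposed} if it has at least two entries and all of them lie in these switches. For every exposed side, drop one switch that meets it. We claim that the remaining family is safe. Let $\Delta$ be a union of states. Flipping $\Delta$ makes an edge monochromatic only if one side lies in $\Delta$ and the other side avoids $\Delta$. By construction, the side in $\Delta$ must be a single entry $v$. Then $v$ supports the edge, so $v\notin F_0$, and $v$ is the second vertex of a pair $(u,v)\in\cP$. But then $u\in\Delta$, and $u$ lies on the other side because $s(v)=1$. This proves the claim.

It remains to bound the value of the dropped switches. There are three kinds of exposed sides.
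\begin{itemize}
\item \emph{Sides with at least three entries.} The set $F_0\cup F_1$ occupies at most a $k2^{-k}$ fraction of each color class. So the expected number of such sides is at most $n\sum_{j\geq3}k^j(k2^{-k})^j=O_k(k^68^{-k})n$.
\item \emph{Sides with two entries that meet a pair in $\cP$.} Edges that have a side with two entries are supported by no vertex, so they are independent of $\cP$. The expected number is therefore at most $O_k(k^2)\cdot\E|\cP|\cdot k2^{-k}=O_k(k^58^{-k})n$.
\item \emph{Sides with two entries, both in single-vertex switches.} These lie in $F_0$, so by~\eqref{eqsides} their expected number is at most $(1/2+o_k(1))\kappa n$.
\end{itemize}
Each side of the first two kinds costs at most $\ln3$, and each side of the third kind costs at most $\ln2$. Altogether,
\[
\E[Y]/n\geq2^{-k}\ln2+\Big(\ln\frac32-\frac{\ln2}2-o_k(1)\Big)\kappa .
\]
The lemma follows because $(\ln\frac32-\frac12\ln2)\ln2>0.0408$.
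\end{proof}

\begin{proof}[Proof of Proposition~\ref{Plarge}]
If $M_{m_1}\leq n$, then by~\eqref{eqexpand}
\[
Y\leq\ln Z_{m_1}\leq n\phi(r_1)+\ln n\leq(2^{-k}\ln2+0.03\,k^24^{-k})n.
\]
By Lemma~\ref{LY}, this is at least $0.01\,k^24^{-k}n$ below $\E[Y]$. Replacing one edge changes $Y$ by at most $k\ln3$. Hence the bounded differences inequality shows that the probability of this event is at most $\exp(-\Omega(n))$.
\end{proof}

\end{document}
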